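# Critical exponents of 3D Heisenberg-type magnets with linear defects to second order in 1/n

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-component magnet with long-range correlated disorder is studied directly in three dimensions, in the case $a=2$ of linear defects, with $1/n$ as the small parameter. The static renormalization-group functions are calculated to order $1/n^2$ for any cubic-symmetric distribution of line directions. For isotropically oriented lines $\nu=1$, $\eta=8(32-\pi^2)/(\pi^4n^2)$ and $z=2+12/(\pi^2n)$, and the correction-to-scaling exponent is found to second order. Lines laid along the three lattice axes, as in simulations, form a different universality class. There the Weinrib–Halperin relation $\nu=2/a$ fails, and $\nu=1+32/(9\pi^4n^2)$. Extrapolation to the Heisenberg case gives $\beta\approx0.5$.

## 1. Introduction

Weak uncorrelated disorder changes the exponents of a magnet when $d\nu_0<2$, where $\nu_0$ is the correlation-length exponent of the pure system [1]. Weinrib and Halperin (WH) [2] showed that for correlations decaying as $x^{-a}$ with $a<d$ the condition becomes $a\nu_0<2$. Straight defect lines in three dimensions have $a=2$, so they are relevant for the Heisenberg magnet.

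WH found a disordered fixed point at one loop in $4-d$ and $4-a$, with $\nu=2/a$. Honkonen and Nalimov [3] extended this relation to all orders, and the dynamic exponent was calculated to second order in Ref. [4]. For linear defects, however, the expansion parameters equal 1 and 2. A two-loop calculation at $d=3$ [5], which has no small parameter, gave $\nu=0.798$ and $z=2.264$ for the Heisenberg model.

Simulations have not settled the matter. For the Ising model with $a=2$ they give values of $\nu$ from 0.71 to about 1.1; see Refs. [6–8] and the review in Ref. [8]. For the Heisenberg model, Prudnikov and Medvedeva [9] followed the relaxation of a lattice with vacancy lines along the coordinate axes. They reported $\nu=0.770(74)$, $\beta=0.393(77)$, $z=2.257(61)$ and $\omega=0.786(45)$.

A small parameter does exist at the physical $d$ and $a$. At $n=\infty$ one has $\nu_0=1$, so linear defects are marginal, and at large $n$ they are weakly relevant. Goldman, Thomson, Nie and Bi [10] used this observation for one family of parallel lines, a problem that goes back to Refs. [11,12]. They found an anisotropic fixed point at order $1/n$; see also Ref. [13]. We take over their starting point and Feynman rules. We know of no treatment of the WH model or of the three-axis model by this method, and of no second-order calculation for any arrangement of lines.

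Here we carry out that calculation. Second order is essential, because $\eta$ vanishes at first order and the distribution of directions does not yet matter. Section 2 sets up the field theory. In Sec. 3 we evaluate all graphs and obtain the exponents. Section 4 compares them with earlier estimates.

## 2. Description of the model and methods

The lattice model is
$$H=-J\sum_{\langle ij\rangle}p_ip_j\,\vec S_i\cdot\vec S_j ,\tag{2.1}$$
where $\vec S_i$ has $n$ components and $p_i=0$ on randomly placed straight lines. Its critical behavior is described by the action
$$S=\int d^3x\left[\tfrac12(\nabla\vec\phi)^2+\tfrac12\sigma\vec\phi^{\,2}-\big(\tau+h(x)\big)\sigma\right].\tag{2.2}$$
The field $\sigma$ is integrated along the imaginary axis, $\tau$ measures the temperature, and $h$ is its quenched random part.

The dimension of $\sigma$ is $\Delta_\sigma=2+O(1/n)$. Point disorder has the eigenvalue $3-2\Delta_\sigma\simeq-1$. The $j$th cumulant of the line disorder has the eigenvalue $2+j(1-\Delta_\sigma)\simeq2-j$. We may therefore take $h$ to be Gaussian.

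Lines of direction $\mathbf e$ contribute a term $\propto\delta(\mathbf k\cdot\mathbf e)$ to the spectrum of $h$. We write this spectrum as
$$C(\mathbf k)=\frac{g(\hat k)}{\lambda k},\qquad \lambda=\frac{16}{n},\qquad \kappa\equiv\frac{\lambda}{2\pi^2}=\frac{8}{\pi^2n}.\tag{2.3}$$
The profile $g$ is even, and $\bar g$ denotes its average over the sphere. We assume cubic symmetry, so that the stiffness stays isotropic. The two main cases are
$$g=\bar g\quad\text{(isotropic)},\qquad g=\tfrac23\bar g\sum_{i=1}^3\delta(\hat k_i)\quad\text{(three axes)}.\tag{2.4}$$
The first is the WH model. The second is the model of Ref. [9], in which two sites are correlated only if they lie on a common lattice line.

We average with replicas and let their number tend to zero. The $\phi$ bubble is $\Pi=1/(8k)$. The inverse $\sigma$ propagator is then $-(\delta_{\alpha\beta}+g)/(\lambda k)$, which gives
$$D_{\alpha\beta}(\mathbf k)=-\lambda k\,\big[\delta_{\alpha\beta}-g(\hat k)\big].\tag{2.5}$$
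The coupling $g$ is of order one and is kept to all orders.

Let $\Gamma(p)$ be the inverse $\phi$ propagator in a constant background $\sigma=m^2$. Each $\sigma$ line is regulated by a factor $(\mu/k)^\epsilon$. We use the rule of Derkachov and Manashov [14]: through order $1/n^2$, an anomalous dimension is the sum of the simple-pole residues of the graphs, with subdivergences minimally subtracted and each graph multiplied by its number of $\sigma$ lines. Let $\eta$ and $y$ be these sums for the coefficients of $p^2$ and $m^2$ in $\Gamma$. Then
$$\Delta_\sigma=2+y-\eta,\qquad 1/\nu=3-\Delta_\sigma .\tag{2.6}$$

The proof in Ref. [14] carries over to Eq. (2.5). The counterterms are absorbed by rescaling $\phi$ and $\sigma$. At fixed $g$, this changes a $\sigma$ line by a multiple of the difference between lines regulated with $\epsilon$ and with $2\epsilon$. A divergent first-order graph has the form $F(\epsilon)/\epsilon$, and its subtracted value $F'(0)$ is the same for both regulators. The change therefore affects anomalous dimensions only at order $1/n^3$.

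The new feature is that rescaling $\sigma$ also multiplies the disorder term. For smooth $g$ this term is nonlocal and has no counterterm of its own, as in Refs. [2,3]. The shape of $g$ is then fixed, and its amplitude obeys
$$\frac{d\bar g}{d\ell}=\bar g\left[2(2-\Delta_\sigma)+\xi\kappa^2\bar g^2\right]\tag{2.7}$$
with $\xi=0$. Here $\ell$ is the logarithm of the length scale. For the three-axis profile we shall find $\xi\ne0$.

After the $\phi$ loops are integrated, each second-order graph depends on two $\sigma$ momenta with length ratio $r$. Its $p^2$ or $m^2$ coefficient takes the form $\kappa^2\int d\ln k\int(dr/r)\,f$, averaged over directions. Its contribution to $\eta$ or $y$ is $\kappa^2F$, where
$$F=\mathrm{f.p.}\int_0^\infty\frac{dr}{r}\,f .\tag{2.8}$$
The finite part discards powers and logarithms of the cutoffs on $r$.

To see this, take a graph with $N$ lines and a divergent one-line subgraph, which puts a constant $f_0$ into $f$ at small $r$. With an infrared cutoff $k>\mu$ on the other momentum, the graph equals $(f_0/\epsilon+F)/(N\epsilon)$. Its counterterm graph equals $-f_0/[(N-1)\epsilon^2]$. Hence $N$ times the residue is $F$. With two such subgraphs, the same argument applies to $r<1$ and $r>1$ separately.

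## 3. Calculation of the critical exponents for the 3D model with linear defects

**First order.** Write $G(q)=1/(q^2+m^2)$, $\int_k=\int d^3k/(2\pi)^3$ and $g_k=g(\hat k)$. The only graph is
$$\Gamma_1=\lambda\int_k(1-g_k)\,k\,G(\mathbf p+\mathbf k)\simeq\kappa\int d\ln k\,\Big\langle(1-g_k)\big[4(\mathbf p\cdot\hat k)^2-p^2-m^2\big]\Big\rangle .\tag{3.1}$$
It gives $\eta=\kappa(1-\bar g)/3$ and $y=-\kappa(1-\bar g)$. The disordered fixed point thus lies at $\bar g=1+O(1/n)$.

**Second-order graphs.** A graph with $L$ closed $\phi$ loops and $N$ lines of $\sigma$ is of order $n^{L-N}$. Tadpoles only shift $m^2$. This leaves five graphs:

- (a) two crossed $\sigma$ lines;
- (b) two nested $\sigma$ lines;
- (c) a box inserted in the $\sigma$ line;
- (d) two triangles inserted in the $\sigma$ line;
- (e) a triangle joined to the open line by three $\sigma$ lines.

With $\mathbf s=\mathbf k+\mathbf l$ they are
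$$\begin{aligned}
\Gamma_a&=-\lambda^2\!\int_k\!\int_l w_a\,kl\,G(\mathbf p+\mathbf k)G(\mathbf p+\mathbf s)G(\mathbf p+\mathbf l),\\
\Gamma_b&=-\lambda^2\!\int_k\!\int_l w_a\,kl\,G(\mathbf p+\mathbf k)^2G(\mathbf p+\mathbf s),\\
\Gamma_c&=16\lambda^2\!\int_k\!\int_l w_c\,k^2l\,G(\mathbf p+\mathbf k)\,(B_1+\tfrac12B_2),\\
\Gamma_d&=-128\lambda^2\!\int_k\!\int_l w_d\,k^2ls\,G(\mathbf p+\mathbf k)\,T^2,\\
\Gamma_e&=16\lambda^2\!\int_k\!\int_l w_e\,kls\,G(\mathbf p+\mathbf k)G(\mathbf p-\mathbf l)\,T .
\end{aligned}\tag{3.2}$$
The loop integrals are
$$\begin{aligned}
T&=\int_qG(\mathbf q)G(\mathbf q+\mathbf k)G(\mathbf q-\mathbf l),\qquad B_1=\int_qG(\mathbf q)^2G(\mathbf q+\mathbf k)G(\mathbf q-\mathbf l),\\
B_2&=\int_qG(\mathbf q)G(\mathbf q+\mathbf k)G(\mathbf q+\mathbf l)G(\mathbf q+\mathbf s).
\end{aligned}$$
Summing over the replica index of each loop gives the weights
$$\begin{aligned}
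w_a&=(1-g_k)(1-g_l),& w_d&=(1-2g_k)(1-g_l-g_s)+g_lg_s,\\
w_c&=(1-2g_k)(1-g_l),& w_e&=(1-g_k)(1-g_l)(1-g_s)+g_kg_lg_s .
\end{aligned}\tag{3.3}$$
All of them are quadratic in $g$.

**The $\phi$ loops.** Let $u=\cos\theta=\hat k\cdot\hat l$, and let a prime denote one insertion of $m^2$. At $m=0$ the star–triangle relation gives $T=1/(8kls)$. Regard $T$ as a function of the vertices $0,1,2$ of the momentum triangle, with $k$ and $l$ meeting at $0$. In three dimensions $q^{-4}=\frac12\nabla^2q^{-2}$ and $q^{-6}=\frac1{24}\nabla^4q^{-2}$. Therefore $\Pi'=0$, and
$$\begin{aligned}
T'&=-\tfrac12\sum_i\nabla_i^2T=-\frac{2(1-u^2)}{s^2}\,T,\qquad B_1=\tfrac12\nabla_0^2T=-\frac{u}{8k^2l^2s},\\
B_1'&=\tfrac12\nabla_0^2T'+\tfrac16\nabla_0^4T=\frac{3u(1-u^2)}{4k^2l^2s^3}.
\end{aligned}\tag{3.4}$$
The identity $q^2+(\mathbf q+\mathbf s)^2-(\mathbf q+\mathbf k)^2-(\mathbf q+\mathbf l)^2=2\mathbf k\cdot\mathbf l$ reduces $B_2$ to triangles at any $m$:
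$$B_2=\frac{T(\mathbf k,-\mathbf l)-T(\mathbf k,\mathbf l)}{\mathbf k\cdot\mathbf l}.\tag{3.5}$$
Since $g$ is even, only the part of an integrand that is even in $u$ contributes. We may thus replace $\frac12B_2$ by $-T/(klu)$.

The Laplacians also produce delta functions of a momentum transfer. These come from a bubble of two soft $\phi$ lines. In the sum of graphs such a bubble is always accompanied by its screening, in the combination
$$\Pi\,\delta_{\alpha\beta}+\tfrac n2\,\Pi^2D_{\alpha\beta}=\tfrac2n\,C .$$
The right-hand side does not depend on $m$. The delta terms therefore cancel in the sum, and we omit them from every graph.

**Radial integrals.** We expand Eq. (3.2) in $p$ and $m^2$ and average over the direction of $\mathbf p$. The resulting integrands are listed in Table I. In each row the two listed momenta have lengths $r$ and $1$, $u$ is the cosine of the angle between them, and $S^2=1+2ru+r^2$. Rows d′ and e′ describe graphs (d) and (e) in other variables, which are needed when $g_s$ appears in the weight.

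*Table I. Integrands of Eq. (2.8), without the weights. Here $X=(1+r^2)/S^2+r^2/S^4$.*

| Row | Momenta | $f_\eta$ | $f_y$ |
|---|---|---|---|
| a | $\mathbf k,\mathbf l$ | $-\frac X3-\frac{8ru}{3S^2}-\frac{8r^2(1-u^2)}{3S^4}$ | $X$ |
| b | $\mathbf k,\mathbf l$ | $-\frac2{r^2S^2}-\frac3{S^4}-\frac{8u}{3rS^4}$ | $\frac2{r^2S^2}+\frac1{S^4}$ |
| c | $\mathbf l,\mathbf k$ | $-\frac{2(1+u^2)r^2}{3uS}$ | $\frac{2(1+u^2)r^2}{uS}+\frac{4(1-u^2)(1+3u^2)r^2}{uS^3}$ |
| d | $\mathbf l,\mathbf k$ | $-\frac{2r^2}{3S}$ | $\frac{2r^2}{S}+\frac{8(1-u^2)r^2}{S^3}$ |
| d′ | $\mathbf l,-\mathbf s$ | $-\frac{2r^2}{3S^4}$ | $\frac{(10-8u^2)r^2}{S^4}$ |
| e | $\mathbf k,\mathbf l$ | $\frac23(r+\frac1r-4u)$ | $-2(r+\frac1r)-\frac{4r(1-u^2)}{S^2}$ |
| e′ | $\mathbf k,-\mathbf s$ | $\frac2{3rS^2}+\frac{2(5r+4u)}{3S^4}$ | $-\frac2{rS^2}-\frac{2(3-2u^2)r}{S^4}$ |

Put $M_j=\mathrm{f.p.}\int r^{j-1}S^{-2}dr$ and $N_j=\mathrm{f.p.}\int r^{j-1}S^{-4}dr$. All the radial integrals follow from
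$$\begin{gathered}
M_1=\frac{\theta}{\sin\theta},\qquad M_0=-uM_1,\qquad N_1=\frac{M_1-u}{2\sin^2\theta},\qquad N_2=\frac{1-uM_1}{2\sin^2\theta},\\
M_j+2uM_{j+1}+M_{j+2}=0,\qquad N_j+2uN_{j+1}+N_{j+2}=M_j,\\
\mathrm{f.p.}\!\int\frac{r\,dr}{S}=u-1+u\ln\frac{1+u}2,\qquad \int\frac{r\,dr}{S^3}=\frac1{1+u}.
\end{gathered}\tag{3.6}$$
Their even parts are expressed through the functions
$$\begin{gathered}
E=\frac{\pi}{2\sin\theta},\qquad W=\frac{u\arcsin u}{\sin\theta},\qquad V=\frac1{\sin^2\theta},\qquad Z=\tfrac12V(1+W),\\
A=u\,\mathrm{artanh}\,u-1,\qquad \Lambda=(1+u^2)\Big(\ln\frac2{\sin\theta}-1\Big),\qquad R=2Z-EV .
\end{gathered}\tag{3.7}$$
The results are collected in Table II. The averages over the sphere use the first column of Table III, together with the analytically continued values $\langle Z\rangle=-\frac12$ and $\langle EV\rangle=0$.

*Table II. Radial integrals and their spherical averages. The last column is the multiplicity of the row in the $g^2$ part of Eq. (3.3).*

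| Row | $F_\eta(u)$ | $F_y(u)$ | $\langle F_\eta\rangle$ | $\langle F_y\rangle$ | Mult. |
|---|---|---|---|---|---|
| a | $\frac13(2W-Z-4)$ | $2W+Z$ | $-\frac12$ | $\frac32$ | 1 |
| b | $\frac13[(8u^2-7)W-16u^2+5-Z]$ | $(8u^2-5)W-1+Z$ | $-\frac{11}{54}$ | $-\frac5{18}$ | 1 |
| c | $\frac23\Lambda$ | $-2\Lambda-4(1+3u^2)$ | $\frac2{27}$ | $-\frac{74}9$ | 2 |
| d | $-\frac23A$ | $2A+8$ | $\frac13$ | $7$ | 4 |
| d′ | $-\frac23Z$ | $2Z+4(1+W)$ | $\frac13$ | $7$ | 1 |
| e | $0$ | $-4(1-u^2)E$ | $0$ | $-\frac{\pi^2}2$ | 1 |
| e′ | $\frac13E(V+2-4u^2)$ | $-E(V+4u^2)$ | $0$ | $-\frac{\pi^2}2$ | 2 |

**Renormalization-group functions.** By rotational invariance, terms with at most one factor of $g$ involve only $\bar g$ and the spherical averages. The terms linear in $g$ have coefficients $-2,-2,-3,-4,-3$ in graphs (a)–(e). The quadratic terms add up to the kernels
$$\begin{aligned}
3K_\eta&=(8u^2-5)W+4(1-2u^2)E-2R+4\Lambda-8A-16u^2+1,\\
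K_y&=(8u^2+1)W-4(1+u^2)E+2R-4\Lambda+8A-24u^2+27 .
\end{aligned}\tag{3.8}$$
Let $\langle\!\langle K\rangle\!\rangle$ be the average of $K(\hat k\cdot\hat l)$ with weight $g_kg_l/\bar g^2$. Then
$$\begin{aligned}
\eta&=\frac\kappa3(1-\bar g)+\kappa^2\left[-\frac8{27}-\frac4{27}\bar g+\langle\!\langle K_\eta\rangle\!\rangle\bar g^2\right],\\
\Delta_\sigma&=2-\frac{4\kappa}3(1-\bar g)+\kappa^2\left[d_0+d_1\bar g+d_2\bar g^2\right],
\end{aligned}\tag{3.9}$$
up to $O(\kappa^3)$, with
$$d_0=\frac8{27}-\frac{\pi^2}2,\qquad d_1=\frac{3\pi^2}2-\frac{152}{27},\qquad d_2=\langle\!\langle K_y-K_\eta\rangle\!\rangle .$$

Three checks are available.

1. At $\bar g=0$, Eq. (3.9) gives
$$\eta_0=\frac{8}{3\pi^2n}-\frac{512}{27\pi^4n^2},\qquad \nu_0=1-\frac{32}{3\pi^2n}+\frac{32(112-27\pi^2)}{27\pi^4n^2}.$$
These are the known pure exponents [15–17]. All five graphs enter this test.

2. Individual rows of Table II diverge as strongly as $\theta^{-3}$ for collinear momenta. In Eq. (3.8) the $\theta^{-3}$ terms have canceled. As $\theta\to0$, the functions $W-E$, $R+E/2$ and $\Lambda-2A$ stay bounded, so the $\theta^{-1}$ and $\ln\theta$ terms cancel too. Both kernels are therefore bounded, as the screening of $\vec\phi^{\,2}$ requires. In particular, Eq. (3.9) has a finite limit for the three-axis profile.

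3. For one family of parallel lines, Eq. (3.1) gives the anisotropy exponent $\zeta=1+\kappa\bar g$ and $\Delta_\sigma=2-4\kappa/3+2\kappa\bar g$. The fixed-point condition $\Delta_\sigma=1+\zeta$ yields $\zeta=1+32/(3\pi^2n)$. This is the result of Ref. [10], whose $N$ is our $n/2$.

**Lines along the axes.** For this profile the disorder term does acquire a counterterm. Lines along $x_3$ produce a field $h(x_1,x_2)$ that is a two-dimensional white noise of strength $v=\bar g/(3\pi\lambda)$. Products of its modes are again independent of $x_3$, so they can regenerate a term of the same form. Products of modes from different families cannot.

The response to a mode of $h$ is $\sigma=-\lambda kh$, with two-dimensional spectrum $\lambda^2k^2v$. Consider the short-wave modes in a slowly varying background $m^2$. The terms linear in $m^2$ in $\frac n2\mathrm{Tr}\ln(-\nabla^2+m^2+\sigma)$ act as an addition to $h$:

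- The term with two modes is proportional to $\Pi'=0$. Its amplitude is thus suppressed by $1/n$, and it enters the flow only at order $\kappa^3$.
- The term with three modes is $\delta h=-\frac n6T'\sigma^3$.
- Terms with more modes enter at order $\kappa^3$ or higher.

Random couplings to $\vec\phi^{\,2}$ are also generated, but a shift of $\sigma$ removes them.

The variance of the three-mode term is
$$\delta v=3!\left(\frac n6\right)^2(\lambda^2v)^3\int\frac{d^2k\,d^2l}{(2\pi)^4}\,(kls\,T')^2,\qquad (kls\,T')^2=\frac{\sin^4\theta}{16s^4}.\tag{3.10}$$
The average of $N_2\sin^4\theta=\frac12\sin^2\theta\,(1-\theta\cot\theta)$ over $0<\theta<\pi$ is $\frac38$. The integral in Eq. (3.10) therefore equals $3\,d\ell/(512\pi^2)$. It follows that
$$\frac{d\ln v}{d\ell}\bigg|_{\text{three modes}}=\frac{\lambda^4v^2}{4\pi^2}=\frac{\kappa^2\bar g^2}9,\qquad\text{that is,}\qquad \xi=\frac19 .\tag{3.11}$$

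It remains to average the kernels. With probability $\frac13$ the two momenta lie in the same coordinate plane, and $\theta$ is uniform. With probability $\frac23$ they lie in different planes, and $u=\cos\varphi_1\cos\varphi_2$ with independent uniform angles.

The coplanar averages are elementary. The crossed ones follow from $\langle u^{2j}\rangle=c_j^2$, where $c_j=(2j-1)!!/(2j)!!$, and from the series
$$E=\frac\pi2\sum_{j\ge0}c_ju^{2j},\qquad W=\sum_{j\ge1}\frac{u^{2j}}{2jc_j},\qquad R=\sum_{j\ge0}\left[\frac1{c_j}-\frac\pi2(2j+1)c_j\right]u^{2j}.$$
The resulting sums are standard values of complete elliptic integrals. Those with three factors of $c_j$ follow from Clausen's formula $\sum c_j^3x^j=(4/\pi^2)\mathbf K(t)^2$, $x=4t^2(1-t^2)$, expanded at $x=1$.

*Table III. Angular averages. Here $b=\Gamma(1/4)^4/(4\pi^2)=4.37688$ and $\mathcal G$ is Catalan's constant. The cutoff logarithm $\mathcal L=\ln(1/\theta_{\min})$ cancels in the kernels.*

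| Function | Sphere | Coplanar | Crossed |
|---|---|---|---|
| $u^2$ | $\frac13$ | $\frac12$ | $\frac14$ |
| $W$ | $1$ | $\mathcal L-\ln2$ | $\ln2$ |
| $u^2W$ | $\frac79$ | $\mathcal L-\ln2-\frac14$ | $\frac34\ln2$ |
| $E$ | $\frac{\pi^2}4$ | $\mathcal L+\ln2$ | $\frac b2$ |
| $u^2E$ | $\frac{\pi^2}8$ | $\mathcal L+\ln2-1$ | $\frac b4-\frac1b$ |
| $R$ | $-1$ | $\frac14-\frac12(\mathcal L+\ln2)$ | $\frac1b-\frac b4$ |
| $\Lambda$ | $\frac19$ | $3\ln2-\frac54$ | $\frac{15}4\ln2-1-\frac{10\mathcal G+1}{2\pi}$ |
| $A$ | $-\frac12$ | $0$ | $-\frac2\pi$ |

It is convenient to introduce
$$Q=\tfrac14(3K_\eta+K_y)=(4u^2-1)W-3u^2E-10u^2+7,$$
so that $d_2=4\langle\!\langle Q-K_\eta\rangle\!\rangle$. For the isotropic profile,
$$\langle\!\langle Q\rangle\!\rangle=\frac{52}9-\frac{3\pi^2}8=2.0767,\qquad \langle\!\langle K_\eta\rangle\!\rangle=\frac{10}9 .\tag{3.12}$$
For the three-axis profile,
$$\begin{aligned}
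\langle\!\langle Q\rangle\!\rangle&=\frac{13}3-\frac23\ln2-\frac b2+\frac2b=2.1397,\\
\langle\!\langle K_\eta\rangle\!\rangle&=\frac{38}9\ln2-\frac{41}{18}+\frac b9+\frac4{3b}+\frac{28-40\mathcal G}{9\pi}=1.1343 .
\end{aligned}\tag{3.13}$$

**Static exponents.** Equations (2.7) and (3.9) have a stable fixed point at
$$\bar g_*=1-\tfrac34\kappa\left(d_0+d_1+d_2-\tfrac12\xi\right)+O(\kappa^2).$$
The exponent $\omega$ is minus the slope of the right-hand side of Eq. (2.7) at this point. Up to $O(\kappa^3)$,
$$\nu=1+\frac\xi2\kappa^2,\qquad \eta=\left[\frac{\pi^2}4-\frac{16}9+\langle\!\langle Q\rangle\!\rangle-\frac\xi8\right]\kappa^2,\qquad \omega=\frac83\kappa+(2d_2-2d_0-\xi)\kappa^2 .\tag{3.14}$$
For isotropically oriented lines this gives
$$\boxed{\;\nu=1,\qquad \eta=\frac{8(32-\pi^2)}{\pi^4n^2}=\frac{1.818}{n^2},\qquad \omega=\frac{64}{3\pi^2n}+\frac{128(496-27\pi^2)}{27\pi^4n^2}\;}\tag{3.15}$$
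where the last term is $11.17/n^2$. For lines along the three axes,
$$\boxed{\;\nu=1+\frac{32}{9\pi^4n^2},\qquad \eta=\frac{1.850}{n^2},\qquad \omega=\frac{64}{3\pi^2n}+\frac{11.31}{n^2}\;}\tag{3.16}$$
In both cases $\beta=\nu(1+\eta)/2=\frac12+O(1/n^2)$.

**Dynamic exponent.** For relaxational dynamics (model A) the pure system has $z_0=2+\eta_0/2=2+\kappa/6$ at first order in $d=3$ [18]. At this order disorder adds a single graph to the inverse response function. Its $\sigma$ line carries zero frequency, so by the fluctuation–dissipation theorem it is screened by the static bubble.

The graph is therefore the $g$ term of Eq. (3.1), with $m^2$ replaced by $-i\Omega$, where $\Omega$ is the frequency. It adds $\kappa\bar g$ to the logarithmic coefficient of $-i\Omega$ and $-\kappa\bar g/3$ to that of $p^2$. Thus $z=z_0+4\kappa\bar g_*/3$, and for every cubic-symmetric profile
$$\boxed{\;z=2+\frac{12}{\pi^2n}+O(1/n^2)\;}\tag{3.17}$$

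## 4. Analysis of results and conclusions

Equations (3.14)–(3.17) give the exponents of magnets with linear defects in a controlled expansion at the physical values $d=3$ and $a=2$. They are results of replica perturbation theory, and they do not include rare-region effects, which are nonperturbative in $1/n$. The dynamic exponent has been obtained only to first order.

The calculation shows that the decay exponent $a$ does not by itself fix the universality class. For smooth profiles the known relation $\nu=2/a$ holds, but $\eta$ and $\omega$ vary continuously with the distribution of directions. Indeed, a slightly smeared three-axis profile has $\langle\!\langle Q\rangle\!\rangle$ close to the value (3.13), which differs from the isotropic value (3.12).

When the lines lie exactly along the axes, $\nu=2/a$ itself fails. The mechanism is the one known for a single family of parallel defects [11,12]. The correction is positive because it comes from a variance, and this agrees with the Harris-type inequality $\nu\ge2/a$ [2,19]. The three-axis model, which has been simulated as a realization of the WH model, thus belongs to a different class.

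At $n=3$ the series cannot be summed term by term. Doing so would give $\eta=0.20$ and $\omega=1.96$, and the same procedure gives $1/\nu_0=1.70$ in place of $1.405$ for the pure system.

For an estimate we keep the $\bar g$-dependent terms of Eq. (3.9) and replace the others by their known Heisenberg values. These are $\Delta_\sigma=1.595$ and $\eta_0=0.038$ [20], and $z_0=2.02$ as quoted in Ref. [9]. We then solve the fixed-point equation without further expansion. At second order, for the isotropic profile, it reads
$$1.030\,\bar g+0.282\,\bar g^2=0.405 .$$
This gives $\bar g_*=0.358$, $\eta=0.012$ and $\omega=0.88$. The three-axis profile changes $\nu$, $\eta$ and $\omega$ by less than $0.01$. Table IV compares these values with earlier work. They are extrapolations, and we cannot assign controlled errors to them.

*Table IV. Exponents of the 3D Heisenberg model with linear defects.*

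| Source | $z$ | $\beta/\nu$ | $\nu$ | $\beta$ | $\omega$ |
|---|---|---|---|---|---|
| This work, first order | 2.4 | 0.47 | 1.00 | 0.47 | 0.81 |
| This work, second order | | 0.51 | 1.00 | 0.51 | 0.88 |
| Monte Carlo [9] | 2.257(61) | 0.510(78) | 0.770(74) | 0.393(77) | 0.786(45) |
| Two loops at $d=3$ [5] | 2.264 | 0.482 | 0.798 | 0.384 | |
| Pure system [9,20] | 2.02 | 0.519 | 0.712 | 0.369 | |

The values of $\beta/\nu$ and $\omega$ are close to those of the simulation, but $\nu$ and $\beta$ are larger. The geometry of the lines cannot explain this difference, since its effect on $\nu$ is small and has the opposite sign.

A slow crossover can explain it. Integrating Eq. (2.7) at first order gives the effective exponent at length $L$,
$$\frac1{\nu_{\rm eff}}=1+\frac{1/\nu_0-1}{1+(L/L_0)^\omega},\tag{4.1}$$
where $L_0$ depends on the defect concentration. With $\omega=0.81$, going from $\nu_{\rm eff}=0.77$ to $0.95$ takes a factor of about 40 in length, and hence more than $10^3$ in time. The fits of Ref. [9] cover about one decade in time. We therefore suggest that the published $\nu$ and $\beta$ are effective exponents, and that longer runs will drift toward $\nu\approx1$ and $\beta\approx\frac12$.
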